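\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\C{\mathbb C}\def\A{\mathbb A}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cF{\mathcal F}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\Sha{\mathrm{Sha}}\def\st{\mathrm{st}}\def\gen{\mathrm{gen}}
\def\wa{w_{\mathrm{arith}}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Cl}{Cl}
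\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Parity of ranks of ray class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $2$-rank of the ray class group of modulus $2$ of a number field containing $\sqrt{-1}$. Assuming that Tate--Shafarevich groups of Jacobians are finite, we show that the parity of this rank is given by a sum of local constants, with no condition on the degree, the Galois group or the ramification of the field. The constants are determined explicitly for extensions of odd squarefree discriminant. For monogenic fields the answer is the M\"obius function of the discriminant times a Jacobi symbol, and for unramified extensions it is a single Artin symbol. The proof combines genus theory with the local formula of Dokchitser, Green, Konstantinou and Morgan for the parity of the rank of a Jacobian.
\end{abstract}

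\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gauss's genus theory reads off the $2$-rank of the narrow class group of a quadratic field from the primes that divide the discriminant. The argument rests on the automorphism of order $2$, and so do its extensions to other base fields. A typical number field has no automorphisms, and the $2$-rank of its class group is expected to behave like a random variable. Ranks of Jacobians are also expected to behave randomly, except that their parity is determined locally. Indeed, Dokchitser, Green, Konstantinou and Morgan \cite{DGKM} have attached a sign $\wa$ to every curve over a local field, equipped with a map to $\mathbb P^1$, in such a way that the Shafarevich--Tate conjecture implies
\begin{equation}\label{eq:dgkm}
(-1)^{\rk \mathrm{Jac}_C(K)}=\prod_v \wa(C/K_v)
\end{equation}
for all curves $C$ over all number fields $K$.

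The purpose of this paper is to prove a parity formula of the same kind for number fields themselves. For a number field $L$ containing $i=\sqrt{-1}$, let $\Cl_{(2)}(L)$ be the ray class group of modulus $2\cO_L$, and put
$$
r(L)=\dim_{\F_2}\Cl_{(2)}(L)\otimes\F_2 .
$$
The modulus is chosen so that the corresponding quadratic characters form a self-dual Selmer group.

Just as $\epsilon$-factors depend on an additive character, our local terms depend on an auxiliary choice, which we call a \emph{framing} $(\delta,\epsilon)$ of $L/K$ (Definition \ref{def:framing}). Here $\delta\in L^\times$ generates the different up to squares at the odd primes and satisfies a condition above $2$, while $\epsilon$ is an antisymmetric function on pairs of distinct embeddings of $L$. Framings always exist. The model to keep in mind is $\delta=f'(\theta)$, $\epsilon=\theta_1-\theta_2$ for a root $\theta$ of a polynomial $f$.

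\begin{theorem}[=Theorem \ref{thm:general}]\label{thm:intro1}
Assume the Shafarevich--Tate conjecture for Jacobians over number fields. To every finite \'etale algebra $\cL$ over a local field $\cK\supset\Q(i)$, with a framing $(\delta,\epsilon)$, one can attach a constant $\lambda_{\cL/\cK}(\delta,\epsilon)\in\Z/2\Z$ with the following property. For every extension $L/K$ of number fields containing $i$, and every framing $(\delta,\epsilon)$ of $L/K$,
$$
r(L)+1\;\equiv\;[L:K]\,\big(r(K)+1\big)+\sum_v\lambda_{L\otimes K_v/K_v}(\delta,\epsilon)\pmod 2 .
$$
The constants depend on the framing through the Hilbert symbols in \eqref{eq:symbol}. They are given by Definition \ref{def:standard} whenever $v$ is unramified in $L$, or is odd and divides the discriminant exactly once.
\end{theorem}

As $r(\Q(i))=0$, this expresses the parity of $r(L)$ in local terms for every number field $L$ containing $i$. Two cases of the formula are particularly simple to state.

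\begin{theorem}[=Corollary \ref{cor:mono}]\label{thm:intro2}
Assume the Shafarevich--Tate conjecture for Jacobians. Let $K$ be a number field containing $i$, and let $f\in\cO_K[x]$ be monic and irreducible of degree $n$, with odd squarefree discriminant $\Delta$. Suppose that the coefficients of the odd powers of $x$ in $f$ are squares modulo $2$. Then $L=K[x]/(f)$ satisfies
$$
(-1)^{r(L)+1}=(-1)^{n(r(K)+1)}\,\mu(\Delta)\prod_{\mathfrak p\mid\Delta}\left(\frac{f''(a_{\mathfrak p})/2}{\mathfrak p}\right),
$$
where $\mu$ is the M\"obius function of $K$ and $a_{\mathfrak p}$ is the double root of $f$ modulo $\mathfrak p$.
\end{theorem}

For the second case, write $L\otimes_KL=L\times L^{(2)}$, and let $L^{(2)}_+\subset L^{(2)}$ be the subalgebra fixed by interchanging the two tensor factors. These two algebras correspond to ordered and unordered pairs of distinct embeddings of $L$.

\begin{theorem}[=Corollary \ref{cor:unram}]\label{thm:intro3}
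Assume the Shafarevich--Tate conjecture for Jacobians. Let $L/K$ be an unramified extension, not necessarily Galois, of number fields containing $i$. Write $L^{(2)}=L^{(2)}_+[\sqrt{b}]$ and $(b)=\mathfrak a^2$. Then
$$
r(L)+1\equiv[L:K]\,\big(r(K)+1\big)+\chi(\mathfrak a)\pmod 2,
$$
where $\chi(\mathfrak a)$ counts, with multiplicity, the prime factors of $\mathfrak a$ that are inert in $L^{(2)}$.
\end{theorem}

For instance, $r(L)\equiv r(K)\bmod 2$ for every unramified quintic extension whose Galois closure has group $A_5$ (Example \ref{ex:a5}). The following example shows the kind of information that these formulae carry.

\begin{example}
Take $K=\Q(i)$ and $f=x(x-1)(x+1+2i)+1$, and let $L=K(\theta)$ with $f(\theta)=0$. The discriminant $\Delta=13-28i$ is a prime of norm $953$. Modulo $\Delta$ one finds
$$
f''(a_\Delta)/2=\frac{-9+2i}{2(-1+6i)},
$$
which is a square. By Theorem \ref{thm:intro2}, $r(L)$ is odd.

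Now $\theta$ and $\theta-1$ are units. Both are squares modulo $2$, since $f\equiv x^3+x+1\bmod 2$. Their square roots therefore generate extensions of conductor dividing $2$. So either $r(L)\ge3$, or these two units are dependent modulo squares. The second alternative does occur: $\theta-1=\big(i\theta/(\theta+i)\big)^2$.
\end{example}

Let us describe the proof. We may suppose that $L/K$ has odd degree $n$. If the Galois group preserves a partition of the $n$ embeddings of $L$ into one point and $\frac{n-1}2$ pairs, then the parity of $r(L)$ can be computed by genus theory. The number of such partitions is odd, so this situation is reached after a base change of odd degree. That base change is not Galois, and the difficulty is to come back down. For this we compare the ray class group with the $2$-Selmer group of the Jacobian of $y^2=f(x)$. Formula \eqref{eq:dgkm} then shows that the effect of a base change $F/K$ is determined by finitely many completions of $F$. We never evaluate $\wa$ at a bad place. Only its existence is used, and the curve disappears from the final answer.

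\begin{remark}[Earlier work]
Comparisons between class groups and $2$-Selmer groups go back to Brumer--Kramer \cite{BK} and Schaefer \cite{Sch2}. Li \cite{Li} combined such a comparison with root numbers for elliptic curves over $\Q$. The structure of the local conditions above $2$ for the $2$-Selmer group of a number field is studied by Dummit--Voight \cite{DV}. We compare Selmer groups by means of quadratic forms and Lagrangians, following Poonen--Rains \cite{PR} and Klagsbrun--Mazur--Rubin \cite{KMR}; the extra point here is that the two Selmer groups belong to different quadratic forms. Reduction of parity questions to a Sylow $2$-subgroup appears in \cite{DM}, and the construction of local constants by a global argument is modelled on Deligne's \cite{De}. The existence of $\delta$ is a form of Hecke's theorem on the different. The idea of regarding a square root of the different as a spin structure is not ours; we know it from work of Siad and Venkatesh.

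Our guide for the statements was topology. The number $r(L)+1$ plays the role of the mod $2$ semicharacteristic $b_0+b_1$ of a closed $3$-manifold, whose behaviour in finite covers is studied by Lee \cite{Lee} and Sawin--Wood \cite{SW} using bordism. The symbol $\chi(\mathfrak a)$ in Theorem \ref{thm:intro3} is the arithmetic Chern--Simons invariant \cite{CKKPY} of the double cover $L^{(2)}/L^{(2)}_+$, in the form computed in \cite{BCG}.
\end{remark}

\begin{remark}[What is not proved]
We do not compare $\wa$ with root numbers, which is the problem left open in \cite{DGKM}; see \cite[\S1]{Ge} for its current status. For a local algebra outside the cases listed in Theorem \ref{thm:intro1}, the constant $\lambda_{\cL/\cK}$ is one of two explicit functions, and we have no closed formula saying which. Finally, although the theorems do not mention abelian varieties, our proofs need the finiteness of $\Sha$. A proof of this finiteness by OpenAI is reported in \cite[\S1]{Ge}, and it makes all our results unconditional. We have not examined that proof, so we keep the hypothesis in the statements. It enters only through Proposition \ref{prop:jac}(2).
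\end{remark}

\subsection{Overview of the paper}
In \S\ref{sec:framings} we set up the linear algebra, describe $r(L)$ as the dimension of a Selmer group, and define framings and local symbols. In \S\ref{sec:genus} we treat algebras with an involution; this section is unconditional. In \S\ref{sec:jac} we obtain a local formula from a hyperelliptic Jacobian. In \S\ref{sec:main} we compare the two and prove the main theorems.

\subsection{Notation}

\begin{convention}
All fields contain $\Q(i)$. An \emph{algebra} is a finite \'etale algebra. Local fields include $\C$, over which every algebra is considered unramified. Invariants of fields with values in $\F_2$ are extended to algebras by summing over the factors.
\end{convention}

We write $K$ for a number field and $\cK$ for a local field.

\medskip
\begin{tabular}{p{0.14\textwidth}p{0.78\textwidth}}
$L_v$, $L_F$ & $L\otimes_KK_v$ and $L\otimes_KF$\\
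$H(L)$ & $L^\times/L^{\times2}$\\
$N$, $\Tr$ & norm and trace to the base field\\
$\langle\cdot,\cdot\rangle$ & the $\F_2$-valued Hilbert pairing on $H(\cL)$; it is alternating, as $-1$ is a square\\
$U(\cL)$ & the subgroup of $H(\cL)$ represented by units congruent to $1$ modulo $2$\\
$s(L)$ & $r(L)+1\in\F_2$ for a number field $L$, extended additively to algebras\\
$L^{(2)}$, $L^{(2)}_+$ & the algebras of ordered and unordered pairs of distinct embeddings\\
$\chi$ & the norm residue character $(\cL^{(2)}_+)^\times\to\F_2$ of $\cL^{(2)}/\cL^{(2)}_+$
\end{tabular}
\medskip

We will often use the projection formula $\langle a,b\rangle_\cL=\langle a,Nb\rangle_\cK$ for $a\in\cK^\times$ and $b\in\cL^\times$, and the fact that inclusions and norms preserve the groups $U$. By Krasner's lemma and weak approximation, finitely many local algebras of the same degree, at distinct places of $K$, are the completions of a single $K$-algebra.

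\section{Quadratic spaces and framings}\label{sec:framings}

\subsection{Lagrangians}
Let $W$ be a finite-dimensional $\F_2$-vector space with a non-degenerate alternating pairing, and let $q$ be a quadratic form with this polar form. A \emph{$q$-Lagrangian} is a subspace of dimension $\frac12\dim W$ on which $q$ vanishes. For subspaces $A,B$ of this dimension put
$$
d(A,B)=\dim A/(A\cap B)\bmod 2 .
$$
We recall two classical facts (see \cite[\S2]{KMR} and \cite[Chapter 11]{Ta}). For $q$-Lagrangians $A,B,C$ one has $d(A,B)+d(B,C)=d(A,C)$. For $g\in O(q)$, the number $d(A,gA)$ is the Dickson invariant $\operatorname{rank}(g-1)\bmod2$.

\begin{notation}
For $\gamma\in W$ let $T_\gamma$ be the involution $x\mapsto x+\langle x,\gamma\rangle\gamma$, and write $q+\gamma$ for the quadratic form $q+\langle\gamma,\cdot\rangle$. If $A$ is a $q$-Lagrangian and $B$ is a $(q+\gamma)$-Lagrangian, put
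$$
d_\gamma(A,B)=d(A,T_\gamma B).
$$
This is symmetric in $A$ and $B$. It equals $d(A,B)$ if $\gamma$ lies in $A$ or in $B$.
\end{notation}

\begin{lemma}\label{lem:lag}
Let $A$ be a $q$-Lagrangian and $B$ a $(q+\gamma)$-Lagrangian.
\begin{enumerate}
\item If $C$ is a $(q+\gamma+\beta)$-Lagrangian, then $d_\gamma(A,B)+d_\beta(B,C)=d_{\gamma+\beta}(A,C)+\langle\gamma,\beta\rangle$.
\item If $\beta\in A$ or $\beta\in B$, then $d_{\gamma+\beta}(A,B)=d_\gamma(A,B)+\langle\gamma,\beta\rangle$.
\item $d_\gamma(A,B)$ is additive in orthogonal direct sums.
\item If $\Gamma$ is a $q$-Lagrangian containing $\gamma$, then $\dim(\Gamma\cap A)+\dim(\Gamma\cap B)\equiv d_\gamma(A,B)\bmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Arf invariants of $q$ and $q+\gamma$ both vanish, and they differ by $q(\gamma)$. Hence $q(\gamma)=0$, and so $q\circ T_\gamma=q+\gamma$. In particular $T_\gamma B$ is a $q$-Lagrangian.

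(1) The left-hand side is $d(A,T_\gamma B)+d(T_\gamma B,T_\gamma T_\beta C)=d(A,T_\gamma T_\beta C)$. This differs from $d(A,T_{\gamma+\beta}C)$ by the Dickson invariant of $g=T_\gamma T_\beta T_{\gamma+\beta}\in O(q)$. If $\langle\gamma,\beta\rangle=0$, then $(g-1)x=\langle x,\gamma\rangle\beta+\langle x,\beta\rangle\gamma$, which has rank $0$ or $2$. If $\langle\gamma,\beta\rangle=1$, then $T_\beta T_{\gamma+\beta}T_\beta=T_\gamma$. So $g=T_\beta$, and $g-1$ has rank $1$.

(2) By symmetry suppose that $\beta\in B$. Then $B$ is also a $(q+\gamma+\beta)$-Lagrangian, and we take $C=B$ in (1).

(3) Apply (1) to $A_1\oplus A_2$, $B_1\oplus A_2$ and $B_1\oplus B_2$.

(4) By (1), $d(\Gamma,A)+d_\gamma(A,B)=d_\gamma(\Gamma,B)=d(\Gamma,B)$.
\end{proof}

\subsection{Local fields}

\begin{lemma}\label{lem:U}
For every local field $\cK$ we have $U(\cK)^\perp=U(\cK)$. The dimension of $U(\cK)$ is $1$ in odd residue characteristic, and $1+\frac12[\cK:\Q_2]$ in residue characteristic $2$.
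\end{lemma}

\begin{proof}
Only residue characteristic $2$ needs comment. Let $e$ be the valuation of $2$, which is even since $i\in\cK$. The higher unit groups $1+\mathfrak m^j$, $j\geq1$, induce a filtration of $H(\cK)$. Its non-zero graded pieces are $\mathfrak m^j/\mathfrak m^{j+1}$ for odd $j<2e$, and $\F_2$ for $j=2e$. This gives the stated dimension, which is $\frac12\dim H(\cK)$.

It also shows that any two classes in $U(\cK)$ are represented by $1-a$ and $1-b$ with $a,b$ non-zero and of valuation greater than $e$. Then $1-ab$ is a square. The elements $\frac{1-ab}{1-a}$ and $\frac{-a(1-b)}{1-a}$ have sum $1$, so
$$
0=\langle1-a,\,a(1-b)(1-a)\rangle=\langle1-a,1-b\rangle.\qedhere
$$
\end{proof}

Let $\psi$ be a non-trivial additive character of $\cK$, and let $\cL$ be a $\cK$-algebra. For $a\in\cL^\times$, the Weil index of $z\mapsto\psi(\Tr(az^2))$ is a sign, because every quadratic form over $\cK$ is isometric to its negative. Write this sign as $(-1)^{\omega(a)}$, and for $\delta\in\cL^\times$ put
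$$
q_\delta(a)=\omega(\delta a)+\omega(\delta).
$$
By \cite{We}, $q_\delta$ is a quadratic form on $H(\cL)$ whose polar form is the Hilbert pairing. It follows that $q_{\delta\gamma}=q_\delta+\gamma$.

\begin{definition}
The character $\psi$ is \emph{even} if, for $\cL=\cK$, the form $q_1$ vanishes on $U(\cK)$. From now on the forms $q_\delta$ are always taken with respect to an even character. An element $\delta\in\cL^\times$ is \emph{spin} for $\cL/\cK$ if $U(\cL)$ is a $q_\delta$-Lagrangian.
\end{definition}

By Lemma \ref{lem:U}, each $q_\delta$ is linear on $U$, and $H/U$ is the dual of $U$. Therefore even characters exist, and any two differ by scaling by an element with class in $U(\cK)$. For the same reason the classes of spin elements form a single coset of $U(\cL)$, which does not depend on the even character. If $\delta_1$ is spin for $\cF/\cK$ and $\delta_2$ is spin for $\cL/\cF$, then $\delta_1\delta_2$ is spin for $\cL/\cK$, since $z\mapsto\psi(\Tr(\delta_1z))$ is even on each factor of $\cF$.

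\begin{lemma}\label{lem:spin}
Let $\cL$ be an algebra over a non-archimedean local field $\cK$.
\begin{enumerate}
\item In odd residue characteristic, $\delta$ is spin if and only if it generates the different of $\cL/\cK$ up to the square of a fractional ideal.
\item If $\cL/\cK$ is unramified, then $1$ is spin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u$ be a unit. The Weil index of $\psi(uz^2)$ is $1$ if $\psi$ has even conductor exponent. Otherwise it is a normalised Gauss sum, proportional to the Legendre symbol of $u$. So a character is even exactly when its conductor exponent is even. Apply this to $\psi(\Tr(\delta z))$.

(2) By (1) we may assume that the residue characteristic is $2$. The trace form on $\cO_\cL$ is unimodular, and $\Tr(z^2)\equiv\Tr(z)^2\bmod2$. Its reduction to the residue field is therefore not alternating, and so has an orthogonal basis. By Gram--Schmidt this lifts to an orthogonal basis $z_1,\dots,z_n$ of $\cO_\cL$. The units $a_j=\Tr(z_j^2)$ are squares modulo $2$.

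If $u\equiv1\bmod2$, then the Gram matrix of $\Tr(uz^2)$ in this basis is congruent to $\mathrm{diag}(a_j)$ modulo $2$. So it can be diagonalised with entries $a_j'\equiv a_j\bmod2$. All the $a_j$ and $a_j'$ have class in $U(\cK)$. As $\psi$ is even, the forms $a_jz^2$ and $a'_jz^2$ all have the same Weil index. Hence $\omega(u)=\omega(1)$.
\end{proof}

\subsection{Number fields}
For an algebra $L$ over a number field $K$ put
$$
\Sel(L)=\{\alpha\in H(L):\alpha\in U(L_v)\text{ for all }v\}.
$$
When $L$ is a field, Lemma \ref{lem:U} says that $\alpha\in\Sel(L)$ if and only if the conductor of $L(\sqrt\alpha)/L$ divides $2$. Thus $\Sel(L)$ is dual to $\Cl_{(2)}(L)\otimes\F_2$. For a general algebra,
$$
s(L)=\dim\Sel(L)+\#\{\text{field factors of }L\}\bmod 2 .
$$

\begin{lemma}\label{lem:hecke}
There is a non-trivial character of $\A_K/K$ that is even at every place. For every $K$-algebra $L$ there is $\delta\in L^\times$ that is spin at every place.
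\end{lemma}

\begin{proof}
Take any non-trivial character $\psi$ of $\A_K/K$. Choose an idele $(c_v)$ such that each $\psi_v(c_vz)$ is even. On $U(K_v)$, the form $q_1$ attached to $\psi_v$ is then $\langle c_v,\cdot\rangle$. Weil's product formula \cite{We} gives $\sum_v\langle c_v,\alpha\rangle=0$ for all $\alpha\in\Sel(K)$. So $(c_v)$ is trivial in $\Cl_{(2)}(K)\otimes\F_2$, and there is $c\in K^\times$ with $c/c_v\in U(K_v)$ for all $v$. The character $\psi_K(z)=\psi(cz)$ is everywhere even.

Now choose such a character on each factor of $L$. Their product has the form $\psi_K(\Tr(\delta z))$ for some $\delta\in L^\times$, and this $\delta$ is spin everywhere.
\end{proof}

In global arguments we always use an everywhere even character. Call a finite set $S$ of finite places of $K$ \emph{large} for $L$ if it contains the places above $2$ and those ramified in $L$, and the rings of $S$-integers of $K$ and $L$ have trivial class group.

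\begin{lemma}\label{lem:global}
Let $S$ be large for $L$, and put $\Gamma(L)=\cO_{L,S}^\times/\cO_{L,S}^{\times2}$. Then $\Gamma(L)$ embeds in $\bigoplus_{v\in S}H(L_v)$ as a $q_\delta$-Lagrangian for every $S$-unit $\delta$. Its intersection with $\bigoplus_{v\in S}U(L_v)$ is $\Sel(L)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is a field, with $t$ places above $S$. An element of the kernel defines an unramified extension of $L$ that splits above $S$, so it is trivial. By Dirichlet's theorem $\dim\Gamma(L)=t+\frac12[L:\Q]$, which is half the dimension of the target. Outside $S$ the form $q_\delta$ vanishes on units, so Weil's product formula shows that $\Gamma(L)$ is a $q_\delta$-Lagrangian. The last claim holds because a class with even valuation outside $S$ is represented by an $S$-unit.
\end{proof}

\subsection{Framings and symbols}

\begin{definition}\label{def:framing}
A \emph{framing} of a local algebra $\cL/\cK$ is a pair $(\delta,\epsilon)$, where $\delta\in\cL^\times$ is spin and $\epsilon\in(\cL^{(2)})^\times$ changes sign when the two embeddings are interchanged. A framing of a global algebra $L/K$ is a pair in $L^\times\times(L^{(2)})^\times$ that is a framing at every place.

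A \emph{symbol} on $\cL/\cK$ is an $\F_2$-valued function $\lambda$ on framings such that
\begin{equation}\label{eq:symbol}
\lambda(\delta\nu,\epsilon u)=\lambda(\delta,\epsilon)+\langle\delta,\nu\rangle+\chi(u)
\end{equation}
for all $u\in(\cL^{(2)}_+)^\times$ and all $\nu\in\cL^\times$ with class in $U(\cL)$.
\end{definition}

Global framings exist by Lemma \ref{lem:hecke}. Locally, the pairs $(\nu,u)$ act simply transitively on framings. The expression $\langle\delta,\nu\rangle+\chi(u)$ is a character of this group, and it is independent of $\delta$ by Lemma \ref{lem:U}. So every local algebra carries exactly two symbols, and the difference of two symbols is a constant in $\F_2$.

\begin{definition}\label{def:standard}
We call $\cL/\cK$ \emph{simply ramified} in the following two cases, and define its \emph{standard symbol} $\lambda^\st$ as indicated.
\begin{enumerate}
\item $\cL/\cK$ is unramified. Then $\lambda^\st(1,\epsilon)=0$ when $\epsilon$ is a unit.
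\item The residue characteristic is odd and $\cL=\cK(\sqrt\pi)\times\cL'$, with $\pi$ a uniformiser and $\cL'$ unramified. Then $\lambda^\st(\delta,\epsilon)=1$ when $\delta=(\sqrt\pi,1)$, and $\epsilon$ equals $\sqrt\pi$ on the factor $\cK(\sqrt\pi)^{(2)}=\cK(\sqrt\pi)$ of $\cL^{(2)}$ and is a unit on the other factors.
\end{enumerate}
A global algebra is simply ramified if all its completions are, that is, if its discriminant is odd and squarefree.
\end{definition}

These pairs are framings by Lemma \ref{lem:spin}. Apart from the displayed factor in (2), $\cL^{(2)}/\cL^{(2)}_+$ is unramified. So the required units exist and their choice does not matter. Replacing $\sqrt\pi$ by $u\sqrt\pi$ with $u\in\cO_\cK^\times$ adds $\langle\pi,u\rangle$ twice in \eqref{eq:symbol}, so the choice of $\pi$ does not matter either. Case (2) says that inertia acts on the embeddings of $\cL$ through one transposition. Hence being simply ramified is preserved by base change.

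\begin{definition}
A \emph{system} for an algebra $L/K$ of degree $n$ is a collection of symbols $\lambda_v$ on the $L_v/K_v$, almost all standard. By Hilbert reciprocity, the finite sum $\sum_v\lambda_v(\delta,\epsilon)$ is the same for all framings of $L/K$. We denote it by $\sum_v\lambda_v$. The system is \emph{exact} if
$$
\sum_v\lambda_v=s(L)+n\,s(K).
$$
\end{definition}

\begin{remark}\label{rem:odd}
A framing of $\cK\times\cL$ restricts to one of $\cL$, and the components that are forgotten contribute nothing to \eqref{eq:symbol}. So the two algebras have the same symbols. This identification preserves standard symbols and exact systems. We may therefore always arrange that the degree is odd and at least $3$.
\end{remark}

\section{Genus theory}\label{sec:genus}

In this section we construct exact systems for algebras that have a suitable involution. No hypothesis on $\Sha$ is needed.

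\subsection{Quadratic algebras}
Let $\cL/\cK$ be quadratic, so that $\cL^{(2)}=\cL$ and $\cL^{(2)}_+=\cK$. Let $(\delta,\epsilon)$ be a framing, and let $A$ be the image of $H(\cK)$ in $H(\cL)$. By the projection formula and Hilbert's Theorem 90, $A^\perp=\ker N=A$. For $a\in\cK^\times$ the binary form $\Tr(\epsilon az^2)$ vanishes at $z=1$, so it is hyperbolic. Thus $A$ is a $q_\epsilon$-Lagrangian, and we may define
$$
\lambda^\gen(\delta,\epsilon)=d_{\delta\epsilon}\big(A,U(\cL)\big)+\langle\delta,\epsilon\rangle+\dim U(\cK).
$$

\begin{proposition}\label{prop:quad}
The function $\lambda^\gen$ is a symbol. It is standard when $\cL/\cK$ is simply ramified. For every quadratic algebra over a number field, the symbols $\lambda^\gen$ form an exact system.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:lag}(2). Replacing $\delta$ by $\delta\nu$ adds $\langle\delta\epsilon,\nu\rangle+\langle\nu,\epsilon\rangle=\langle\delta,\nu\rangle$. Replacing $\epsilon$ by $\epsilon u$ adds
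$$
\langle\delta\epsilon,u\rangle+\langle\delta,u\rangle=\langle N\epsilon,u\rangle_\cK=\langle\epsilon^2,u\rangle_\cK=\chi(u).
$$
So $\lambda^\gen$ is a symbol.

Suppose that $\cL/\cK$ is unramified. Take $\delta=1$ and let $\epsilon$ be a unit with class in $U(\cL)$. In residue characteristic $2$ one can use $\epsilon=2z-1$, with $z$ integral of trace $1$. The norm $U(\cL)\to U(\cK)$ is surjective. By duality, the preimage of $U(\cL)$ in $H(\cK)$ is $U(\cK)$. Hence
$$
d_\epsilon(A,U(\cL))=d(A,U(\cL))=\dim H(\cK)/U(\cK)=\dim U(\cK),
$$
and $\lambda^\gen(1,\epsilon)=0$. In the other simply ramified case, take $\delta=\epsilon=\sqrt\pi$. Then $A=U(\cL)$, and the value is $\dim U(\cK)=1$.

Now let $L/K$ be a global quadratic algebra. If it is split, then $s(L)=0$ and all the local terms vanish at the framing $(1,(1,-1))$. So assume that $L$ is a field. Fix a framing and a large set $S$ for which $\delta$ and $\epsilon$ are $S$-units. The terms outside $S$ then vanish.

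Suppose that $\alpha\in\Gamma(L)$ lies in $A_v$ for all $v\in S$. Then $N\alpha$ is a square at each place of $S$, hence a square by Lemma \ref{lem:global}. So $\alpha$ comes from $H(K)$. As $L/K$ is unramified outside $S$, it comes from $\Gamma(K)$. Therefore $\Gamma(L)\cap\bigoplus A_v=\Gamma(K)/\langle\epsilon^2\rangle$, which has dimension $\sum_{v\in S}\dim U(K_v)-1$. Lemma \ref{lem:lag}(3,4) now gives
$$
r(L)+1\equiv\sum_{v\in S}\Big(d_{\delta\epsilon}\big(A_v,U(L_v)\big)+\dim U(K_v)\Big)\pmod 2 .
$$
Since $\sum_{v\in S}\langle\delta,\epsilon\rangle=0$, the system is exact.
\end{proof}

\subsection{Matchings}

\begin{definition}
Let $L$ be an algebra of odd degree $n\ge3$ over a field. A \emph{matching} of $L$ is an automorphism $\iota$ of order $2$ that fixes exactly one of the $n$ embeddings of $L$. The matchings over an algebraic closure form a Galois set of odd cardinality $n(n-2)\cdots3\cdot1$. We write $M(L)$ for the corresponding algebra.
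\end{definition}

The formation of $M(L)$ commutes with base change. Over each factor of $M(L)$, the algebra $L$ acquires a tautological matching.

\begin{proposition}\label{prop:match}
A matching $\iota$ of a local algebra $\cL/\cK$ determines a symbol $\lambda^\iota$, which is standard if $\cL/\cK$ is simply ramified. For a matching $\iota$ of an algebra over a number field, the symbols $\lambda^\iota$ form an exact system.
\end{proposition}

\begin{proof}
The matching gives a decomposition $\cL=\cK\times\cL'$, with $\cL'$ quadratic over $\cF=(\cL')^\iota$. By Remark \ref{rem:odd} it suffices to define a symbol on $\cL'/\cK$. Sorting pairs of embeddings according to whether they agree on $\cF$, we get $(\cL')^{(2)}=\cL'\times\cE$. Here $\cE=\cE_+\otimes_{\cF^{(2)}_+}\cF^{(2)}$, and $\cE_+$ has degree $4$ over $\cF^{(2)}_+$.

A framing $(\delta_1,\epsilon_1)$ of $\cF/\cK$ and a framing $(\delta_2,\epsilon_2)$ of $\cL'/\cF$ thus give the framing $(\delta_1\delta_2,(\epsilon_2,\epsilon_1))$ of $\cL'/\cK$. We claim that there is a unique symbol with
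\begin{equation}\label{eq:tower}
\lambda^\iota\big(\delta_1\delta_2,(\epsilon_2,\epsilon_1)\big)=\lambda^\gen_{\cL'/\cF}(\delta_2,\epsilon_2)+\langle\delta_1,\delta_2\rangle_{\cL'}
\end{equation}
for all choices. It is enough to check that, with any symbol on the left, the two sides vary in the same way.
\begin{itemize}
\item Multiplying $\delta_2$ by $\nu$ adds $\langle\delta_1\delta_2,\nu\rangle$ to both sides.
\item Multiplying $\delta_1$ by $\nu$ adds $\langle\delta_2,\nu\rangle$ to both, because $\langle\delta_1,\nu\rangle_{\cL'}=2\langle\delta_1,\nu\rangle_\cF=0$.
\item Multiplying $\epsilon_2$ by $u$ adds $\chi(u)$ to both.
\item Multiplying $\epsilon_1$ by $u$ changes neither, because the norm of $u$ from $\cE_+$ is $u^4$.
\end{itemize}

A transposition that commutes with $\iota$ interchanges two embeddings matched by $\iota$. So if $\cL/\cK$ is simply ramified, then $\cF/\cK$ is unramified. Moreover, a factor $\cK(\sqrt\pi)$ of $\cL$ is then the only ramified factor of $\cL'/\cF$. Taking $\delta_1=1$ and $\epsilon_1$ a unit in \eqref{eq:tower}, we see from Proposition \ref{prop:quad} that $\lambda^\iota$ is standard.

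In the global case write $L=K\times L'$, choose global framings, and sum \eqref{eq:tower} over all places. By Proposition \ref{prop:quad} and Hilbert reciprocity the result is $s(L')$. This equals $s(L)+n\,s(K)$, as $n$ is odd.
\end{proof}

\section{Hyperelliptic Jacobians}\label{sec:jac}

Let $L$ be an algebra of degree $n=2g+1\ge3$ over a local or number field $k$, and let $\theta$ be a generator of $L$ with minimal polynomial $f$. Let $C$ be the curve $y^2=f(x)$, with its map $x$ to $\mathbb P^1$, and let $J$ be its Jacobian. In this section we use $J$ to construct an exact system.

Put $H^0(L)=\ker(N:H(L)\to H(k))$. As $n$ is odd, $H(L)=H(k)\oplus H^0(L)$, and the second projection is $a\mapsto a^0=a\,N(a)$. We need the following facts about $2$-descent.
\begin{itemize}
\item[(a)] There is a natural isomorphism $H^1(k,J[2])\simeq H^0(L)$, and $\dim J(k)[2]+1$ is the number of factors of $L$ \cite{Sch1}.
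\item[(b)] Over a local field, the image $A$ of $J(k)/2J(k)$ in $H^0(L)$ has dimension $\frac12\dim H^0(L)$. If the residue characteristic is odd and $f$ is integral with unit discriminant, then $A$ consists of the unit classes \cite{Sch1}.
\item[(c)] The form $\Tr(z^2/f'(\theta))$ is the orthogonal sum of $g$ hyperbolic planes and the form $z^2$. For $\alpha$ in the image of $J(k)/2J(k)$, the form $\Tr(\alpha z^2/f'(\theta))$ is isometric to it \cite[\S\S4--5]{BG}.
\end{itemize}

Now let $\cL/\cK$ be local, let $\delta$ be spin, and abbreviate $f'=f'(\theta)$. The decomposition $H(\cL)=H(\cK)\oplus H^0(\cL)$ is orthogonal and restricts to $U(\cL)=U(\cK)\oplus U^0$, where $U^0=U(\cL)\cap H^0(\cL)$. In the space $H^0(\cL)$, the subspace $U^0$ is a $q_\delta$-Lagrangian. By (b) and (c), $A$ is a $q_{f'}$-Lagrangian. The two forms differ on $H^0(\cL)$ by $(\delta f')^0$. Write $\wa(C/\cK)=(-1)^{a(C/\cK)}$ for the sign in \eqref{eq:dgkm}, and let $\epsilon_\theta$ be the image of $\theta\otimes1-1\otimes\theta$ in $\cL^{(2)}$.

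\begin{lemma}\label{lem:theta}
There is a unique symbol $\lambda^\theta$ on $\cL/\cK$ such that, for every spin element $\delta$,
$$
\lambda^\theta(\delta,\epsilon_\theta)=d_{(\delta f')^0}(A,U^0)+\langle\delta,f'\rangle+a(C/\cK).
$$
\end{lemma}

\begin{proof}
We must show that replacing $\delta$ by $\delta\nu$, with $\nu\in U(\cL)$, adds $\langle\delta,\nu\rangle$ to the right-hand side. By Lemma \ref{lem:lag}(2) and the projection formula, it adds
$$
\langle(\delta f')^0,\nu^0\rangle+\langle\nu,f'\rangle=\langle\delta,\nu\rangle+\langle\delta f',N\nu\rangle_\cL .
$$
The last term is $q_\delta(N\nu)+q_{f'}(N\nu)$. Here $q_\delta(N\nu)=0$ because $\delta$ is spin. By the first part of (c), the restriction of $q_{f'}$ to $H(\cK)$ is the form $q_1$ of $\cK$. This vanishes at $N\nu\in U(\cK)$, since the character is even.
\end{proof}

\begin{proposition}\label{prop:jac}
Let $L=K[\theta]$ be an algebra of odd degree $n\ge3$ over a number field $K$.
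\begin{enumerate}
\item There is a finite set $S$ of places of $K$ with the following property. For $v\notin S$ and every finite extension $\cF/K_v$, the algebra $L_\cF/\cF$ is unramified and its symbol $\lambda^\theta$ is standard.
\item Assume the Shafarevich--Tate conjecture for Jacobians. Then for every finite extension $F/K$, the symbols $\lambda^\theta$ form an exact system for $L_F/F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $v$ is finite and odd, and that $f$ is $v$-integral with unit discriminant. Over $\cF$ we may take $\delta=1$. Then $\epsilon_\theta$ and $f'$ are units and $A=U^0$, so $\lambda^\theta(1,\epsilon_\theta)=a(C/\cF)$.

By \cite[\S7.2]{DGKM}, $a(C/\cF)$ is a sum of valuations of invariants $\Lambda_\Theta(X/\cF)$. Here $X$ runs over finitely many curves over $K$, whose construction commutes with base change. By \cite[\S5.4]{DGKM}, each $\Lambda_\Theta(X/\cF)$ is a product of three terms:
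\begin{itemize}
\item the ratio $\#\mathrm{coker}/\#\ker$ of a fixed isogeny on $\cF$-points;
\item deficiency factors of fixed quotients of $X$;
\item the absolute value of a fixed non-zero rational number.
\end{itemize}
All three are $1$ if the curves have good reduction at $v$, and the rational number and the degree of the isogeny are units at $v$. This excludes only finitely many $v$, independently of $\cF$.

(2) We may take $F=K$. Fix a global spin element $\delta$. Choose a large set $S'$ containing the finite places of $S$, such that $\delta$ is an $S'$-unit and $f$ is $S'$-integral with $S'$-unit discriminant. By Lemma \ref{lem:global} for $L$ and for $K$, the group $\Gamma^0=\Gamma(L)\cap H^0(L)$ is a $q_{f'}$-Lagrangian in $\bigoplus_{v\in S'}H^0(L_v)$. It contains $(\delta f')^0$. Its intersection with $\bigoplus A_v$ is the $2$-Selmer group of $J$. Its intersection with $\bigoplus U_v^0$ is a complement to $\Sel(K)$ in $\Sel(L)$. By Lemma \ref{lem:lag}(3,4),
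$$
\dim\Sel(L)+\dim\Sel(K)\equiv\dim\Sel_2(J/K)+\sum_vd_{(\delta f')^0}(A_v,U^0_v)\pmod2 .
$$
The curve $C$ has a rational point, so the Cassels--Tate pairing on the finite group $\Sha(J/K)$ is alternating \cite{PS}. Hence $\dim\Sel_2(J/K)\equiv\rk J(K)+\dim J(K)[2]\bmod 2$. Using (a), we get
$$
s(L)+s(K)=\rk J(K)+\sum_vd_{(\delta f')^0}(A_v,U^0_v)\quad\text{in }\F_2 .
$$
Now $\rk J(K)\equiv\sum_va(C/K_v)$ by \eqref{eq:dgkm}, which is \cite[Theorem 1.1]{DGKM}, and $\sum_v\langle\delta,f'\rangle=0$. So the right-hand side is $\sum_v\lambda^\theta(\delta,\epsilon_\theta)$.
\end{proof}

\section{Parity of ranks of ray class groups}\label{sec:main}

We now compare the systems of \S\ref{sec:genus} and \S\ref{sec:jac}. The first is explicit but needs a matching. The second always exists, but involves the generator $\theta$ and the signs $\wa$.

\subsection{Base change}
For a simply ramified algebra $L/K$ write $c(L/K)=\sum_v\lambda_v^\st$.

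\begin{lemma}\label{lem:bc}
Let $L/K$ be simply ramified and let $F/K$ be a finite extension. Suppose that $L/K$ is unramified, or that $[F:K]$ is odd and every place ramified in $L$ is inert in $F$. Then $c(L_F/F)=[F:K]\,c(L/K)$.
\end{lemma}

\begin{proof}
Under either hypothesis, the framing of $L_v/K_v$ used in Definition \ref{def:standard} remains a framing of the same kind over each $F_w$ with $w\mid v$. So every framing of $L_v/K_v$ remains a framing over $F_w$. The functions $\sum_{w\mid v}\lambda^\st_w$ and $[F:K]\lambda^\st_v$ agree at the framing of Definition \ref{def:standard}. By \eqref{eq:symbol} and the projection formula they agree at all framings of $L_v/K_v$. Now sum over $v$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $K'/K$ be cyclic of odd degree and unramified above $2$. Then $s(L_{K'})=s(L)$ for every $K$-algebra $L$.
\end{lemma}

\begin{proof}
Put $G=\Gal(K'/K)$ and $L'=L_{K'}$. Each factor of $L$ gives an odd number of factors of $L'$. Inclusion and norm show that $\Sel(L')^G=\Sel(L)$. No non-trivial character $G\to\overline{\F}_2^\times$ is its own inverse. So it suffices to show that the semisimple $\F_2[G]$-module $\Sel(L')$ is self-dual.

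Take $S$ large for $L'$, and put $U=\bigoplus_{v\in S}U(L'_v)$. Lemmas \ref{lem:U} and \ref{lem:global} give an exact sequence
$$
0\to\Sel(L')\to\Gamma(L')\to U^*\to\Sel(L')^*\to0 .
$$
The module $\Gamma(L')$ is built from the reduction of a $\Z[G]$-lattice and a permutation module, the latter coming from roots of unity. So it is self-dual. For odd $v$, the module $U(L'_v)$ is a permutation module. For $v\mid2$, use the filtration in the proof of Lemma \ref{lem:U}. As $L'_v/L_v$ is unramified, the normal basis theorem shows that its graded pieces are free modules and a permutation module. Hence $U$ is self-dual as well.

The class $[\Sel(L')]-[\Sel(L')^*]=[\Gamma(L')]-[U^*]$ in the Grothendieck group is therefore both fixed and negated by duality. So it is zero.
\end{proof}

\subsection{Squarefree discriminants}

\begin{theorem}\label{thm:simple}
Assume the Shafarevich--Tate conjecture for Jacobians. For every simply ramified algebra $L/K$ of degree $n$, the standard symbols form an exact system:
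$$
s(L)+n\,s(K)=c(L/K).
$$
\end{theorem}

\begin{proof}
By Remark \ref{rem:odd} we may assume that $n\ge3$ is odd. Choose a generator $\theta$, and a set $S$ as in Proposition \ref{prop:jac}(1) that contains the places above $2$ and $\infty$. For a finite extension $F/K$ put
$$
D(F)=s(L_F)+n\,s(F)+c(L_F/F),
$$
and extend $D$ additively to $K$-algebras. We must show that $D(K)=0$.

For $v\in S$ and a finite extension $\cF/K_v$, let $\kappa_v(\cF)\in\F_2$ be the difference $\lambda^\theta-\lambda^\st$ of symbols on $L_\cF/\cF$. By Proposition \ref{prop:jac},
\begin{equation}\label{eq:local}
D(F)=\sum_{v\in S}\kappa_v(F_v)\qquad\text{for every $K$-algebra }F.
\end{equation}

Let $m$ be the odd part of $n!$. By the Grunwald--Wang theorem there is a cyclic extension $K'/K$ of degree $m$ in which all finite places of $S$ are inert. Lemmas \ref{lem:bc} and \ref{lem:cyclic} give $D(K')=D(K)$. So we may replace $K$ by $K'$, and $S$ by the places above it. Inertia groups act on the embeddings of $L$ through groups of order at most $2$. Hence, after this replacement, the decomposition group at each $v\in S$ acts through a $2$-group.

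Let $M=M(L)$, and let $k$ be its degree, which is odd. A $2$-group acting on a set of odd size has a fixed point. So for each $v\in S$ there is a place $w_v$ of $M$ with completion $K_v$. Choose an $M$-algebra $E$ of constant degree $k$ whose completion at $w_v$ is the $K_v$-algebra $M_v$, and which is split at all the other places of $M$ above $S$. Then
$$
(E\times K^k)_v\simeq(M^{k+1})_v\qquad\text{for all }v\in S.
$$
By \eqref{eq:local}, $D(E)+kD(K)=(k+1)D(M)=0$. Over every factor of $E$ the algebra $L$ has a matching, so $D(E)=0$ by Proposition \ref{prop:match}. Therefore $D(K)=0$.
\end{proof}

\begin{corollary}\label{cor:mono}
Theorem \ref{thm:intro2} holds.
\end{corollary}

\begin{proof}
As $\Delta$ is squarefree, $\cO_L=\cO_K[\theta]$ and $f'(\theta)$ generates the different. If $f=\sum a_jx^j$, then
$$
f'(\theta)\equiv\sum_{j\text{ odd}}a_j\theta^{j-1}\pmod2,
$$
and this is a square modulo $2$ by hypothesis. By Lemma \ref{lem:spin}, $(f'(\theta),\epsilon_\theta)$ is a framing. At places not dividing $\Delta$, the element $\epsilon_\theta$ is a unit and $f'(\theta)$ has class in $U$, so the standard symbol vanishes.

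At $\mathfrak p\mid\Delta$, let $\theta_1,\theta_2$ be the two roots that reduce to $a_{\mathfrak p}$. We may take $\sqrt\pi=\theta_1-\theta_2$ in Definition \ref{def:standard}. The quotient $f'(\theta_1)/\sqrt\pi$ is a unit that reduces to $f''(a_{\mathfrak p})/2$. On the other factors, $f'(\theta)$ and $\epsilon_\theta$ are units. By \eqref{eq:symbol},
$$
(-1)^{\lambda^\st_{\mathfrak p}(f'(\theta),\epsilon_\theta)}=-\left(\frac{f''(a_{\mathfrak p})/2}{\mathfrak p}\right).
$$
Now apply Theorem \ref{thm:simple}.
\end{proof}

\begin{corollary}\label{cor:unram}
Theorem \ref{thm:intro3} holds. Under the same assumption on $\Sha$, two unramified $K$-algebras $L$ and $L'$ that become isomorphic over an extension of odd degree satisfy $s(L)=s(L')$.
\end{corollary}

\begin{proof}
Use the framing $(1,\sqrt b)$. Locally $\sqrt b$ is an antisymmetric unit times a generator of $\mathfrak a$. So $c(L/K)=\chi(\mathfrak a)$ by \eqref{eq:symbol}, and Theorem \ref{thm:simple} gives the first claim. For the second, Lemma \ref{lem:bc} gives $c(L/K)=c(L'/K)$.
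\end{proof}

\begin{example}\label{ex:a5}
Let $L/K$ be an unramified quintic extension whose Galois closure $\tilde L$ has group $A_5$. Let $F$ be the fixed field of a Sylow $2$-subgroup, so that $[F:K]=15$ and $L_F=F\times\tilde L$. Write $\tilde L=F_1F_2$ with $F_1,F_2$ quadratic over $F$. Theorem \ref{thm:simple} and Lemma \ref{lem:bc} give
$$
s(L)+s(K)=c(L/K)=c(L_F/F)=s(\tilde L)=c(\tilde L/F_1)=2\,c(F_2/F)=0 .
$$
Thus $r(L)\equiv r(K)\bmod2$.
\end{example}

\subsection{Arbitrary ramification}
It remains to remove the dependence on $\theta$ at the other places. The following observation does this.

\begin{lemma}\label{lem:linear}
Let $S$ be a finite set of places of $K$. For each $v\in S$ let $\kappa_v$ be an additive $\F_2$-valued function on isomorphism classes of $K_v$-algebras. Suppose that $\sum_{v\in S}\kappa_v(F_v)=0$ for every $K$-algebra $F$. Then $\kappa_v(\cF)=\kappa_v(K_v)$ for every $v\in S$ and every $K_v$-algebra $\cF$ of odd degree.
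\end{lemma}

\begin{proof}
Choose $F$ with $F_v\simeq\cF$ that is split at the other places of $S$. Subtract the relation for the split algebra of the same degree from the relation for $F$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume the Shafarevich--Tate conjecture for Jacobians. One can attach a symbol $\lambda_{\cL/\cK}$ to every local algebra $\cL/\cK$, compatibly with isomorphisms, so that the following hold.
\begin{enumerate}
\item If $\cL/\cK$ is simply ramified, then $\lambda_{\cL/\cK}=\lambda^\st$.
\item For every algebra $L$ over a number field $K$, the symbols $\lambda_{L_v/K_v}$ form an exact system.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark \ref{rem:odd} it suffices to treat algebras of odd degree $n\ge3$. By Krasner's lemma, $\cL/\cK$ has a generator $\theta$ that is algebraic over $\Q$. For each field factor $\cF$ of $M(\cL)$, the algebra $\cL_\cF/\cF$ carries the symbol $\lambda^\theta_\cF$ of Lemma \ref{lem:theta} and the symbol $\lambda^\iota_\cF$ of its tautological matching. Their difference is a constant. Define
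\begin{equation}\label{eq:def}
\lambda_{\cL/\cK}=\lambda^\theta+\sum_{\cF}\big(\lambda^\theta_\cF-\lambda^\iota_\cF\big).
\end{equation}
When $\cK=\C$, the sum has an odd number of terms, each equal to $\lambda^\theta-\lambda^\st$. So $\lambda_{\cL/\cK}=\lambda^\st$. Suppose from now on that $\cK$ is non-archimedean.

We first show that \eqref{eq:def} does not depend on $\theta$. Let $\theta'$ be another algebraic generator. Then $\theta'$ is a polynomial in $\theta$ of degree less than $n$, with coefficients in $\cK$. These coefficients are algebraic over $\Q$, by Lagrange interpolation. So there is a number field $K$, with a place $v$ such that $K_v=\cK$, over which $\theta$ and $\theta'$ generate the same algebra $L$ of degree $n$. Put $\kappa=\lambda^\theta-\lambda^{\theta'}$, viewed as a function of the local base field. By Proposition \ref{prop:jac}, it satisfies the hypothesis of Lemma \ref{lem:linear}, for a set $S$ that we may assume contains $v$. Changing $\theta$ to $\theta'$ therefore changes \eqref{eq:def} by $\kappa_v(\cK)+\kappa_v(M(\cL))=0$.

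(1) Choose a number field $K$ and an algebra $L=K[\theta]$ with $L_v/K_v=\cL/\cK$. Replace $K$ by a finite extension in which $v$ splits completely, and whose completions above the other ramified places split $L$. Then $L/K$ is simply ramified. By Proposition \ref{prop:jac} and Theorem \ref{thm:simple}, Lemma \ref{lem:linear} applies to $\kappa=\lambda^\theta-\lambda^\st$. Each $\lambda^\iota_\cF$ is standard by Proposition \ref{prop:match}. Hence
$$
\lambda_{\cL/\cK}-\lambda^\st=\kappa_v(\cK)+\kappa_v(M(\cL))=0 .
$$

(2) Use one global generator $\theta$ of $L/K$ in \eqref{eq:def} at every place. This gives
$$
\sum_v\lambda_{L_v/K_v}=\sum_v\lambda^\theta_v+\sum_F\ \sum_{w\text{ place of }F}\big(\lambda^\theta_w-\lambda^\iota_w\big),
$$
where $F$ runs over the field factors of $M(L)$. For each $F$, both systems for $L_F/F$ are exact, by Propositions \ref{prop:match} and \ref{prop:jac}. So each inner sum vanishes. The first sum is $s(L)+n\,s(K)$ by Proposition \ref{prop:jac}.
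\end{proof}

\end{document}
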